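\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\rt}{\rightarrow}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sExt}{{}^*\!\operatorname{Ext}}
\newcommand{\sHom}{{}^*\!\operatorname{Hom}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
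\newtheorem{para}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Derived functors in arbitrary characteristic]{Derived functors of graded local cohomology modules in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be any commutative ring, let $R=K[X_1,\ldots,X_n]$ be standard graded and let $D$ be its ring of $K$-linear differential operators. Let $M,N$ be local cohomology modules of $R$ with respect to finitely generated homogeneous ideals. We prove the following.
\begin{enumerate}
\item $\Tor^D_\nu(M^\sharp,N)$ is concentrated in degree $-n$ and $\sExt^\nu_D(M,N)$ is concentrated in degree zero. This was known for fields of characteristic zero. There is also a version for singular graded algebras.
\item If $K$ is a field of any characteristic then $\sum_\nu\dim_K\Tor^D_\nu(M^\sharp,N)\leq e(M)e(N)$, where $e$ is a Bernstein multiplicity. This holds for all holonomic modules and is sharp.
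\item If $K$ is a field of characteristic $p>0$ then $\dim_K\Tor^D_\nu(M^\sharp,N)$ is the number of composition factors of $\Tor^R_\nu(M,N)$ supported at the origin. On the other hand $\sExt^\nu_D(M,N)$ is finite dimensional for all $M,N$ if and only if $\nu=0$ or $\nu\geq n$.
\end{enumerate}
\end{abstract}
\maketitle

\section{Introduction}

\begin{para}\label{setup}\textit{Setup:}
Let $K$ be a commutative ring, let $n\geq1$ and let $R=K[X_1,\ldots,X_n]$. Put $\m=(X_1,\ldots,X_n)$. We write $D=D_n(K)$ for the ring of $K$-linear differential operators on $R$. It is generated over $R$ by the divided powers $\partial_i^{[k]}=\partial_i^k/k!$, and it is the Weyl algebra when $K\supseteq\QQ$. It is graded by $\deg K=0$, $\deg X_i=1$ and $\deg\partial_i^{[k]}=-k$. Put $E=D/D\m$, so that $E(n)\cong H^n_\m(R)$. The right module attached to a left $D$-module $M$ is denoted $M^\sharp$, see \ref{transpose}.

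The modules we have in mind are $H^i_I(R)$, for $I$ a finitely generated homogeneous ideal, and more generally $\T(R)$ for a graded Lyubeznik functor $\T$. These are Eulerian (Corollary \ref{lyu}), and they are holonomic when $K$ is a field (see \ref{holonomic}). So they satisfy the hypotheses on $M$ and $N$ in all the theorems below.
\end{para}

Suppose for the moment that $K$ is a field of characteristic zero, $M=H^i_I(R)$ and $N=H^j_J(R)$. Puthenpurakal and Singh \cite{PS} proved that $\Tor^D_\nu(M^\sharp,N)$ is concentrated in degree $-n$, and that $H^l_\m(\Tor^R_\nu(M,N))$ is a finite direct sum of copies of $E(n)$. They pointed out that no analogues were known in characteristic $p>0$. They also conjectured that $\Ext^\nu_D(M,N)$ is concentrated in degree zero, and this was proved by Puthenpurakal, Roy and Singh \cite{PRS}. In characteristic $p$ the closest result we know is in \cite{PKoszul}: over an infinite field, the Koszul homology $H_\nu(X_1,\ldots,X_n;N)$ of a graded $F$-finite module is finite dimensional and concentrated in degree zero. This amounts to the case $M=E(n)$ of the statement on $\Tor^D$.

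We first show that all three statements about degrees hold with no hypothesis on $K$ and no finiteness hypothesis on the modules.

\begin{theorem}[with hypotheses as in \ref{setup}]\label{first}
Let $M,N$ be generalized Eulerian $D$-modules and let $\nu\geq0$. Then
\begin{enumerate}[\rm(1)]
\item $\Tor^D_\nu(M^\sharp,N)$ is concentrated in degree $-n$.
\item $\sExt^\nu_D(M,N)$ is concentrated in degree zero.
\item $\Tor^R_\nu(M,N)$ is generalized Eulerian, and it is Eulerian if $M,N$ are. For all $l$ we have $H^l_\m(\Tor^R_\nu(M,N))\cong E(n)\otimes_KW_{l,\nu}$ for a $K$-module $W_{l,\nu}$ placed in degree zero.
\end{enumerate}
\end{theorem}

Here $\sExt$ is the graded Ext. It equals $\Ext$ in the situation of \cite{PRS}, but not in general, see Remark \ref{ungraded}. The ring need not be regular either, and the number $-n$ is then replaced by the $a$-invariant.

\begin{theorem}\label{singular}
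Let $S$ be a finitely generated commutative $\NN$-graded algebra over a field $S_0=K$, with graded canonical module $\omega_S$ and ring of $K$-linear differential operators $D_S$. Let $I,J$ be homogeneous ideals of $S$. Then for all $i,j,\nu$ both
\[
\Tor^{D_S}_\nu(H^i_I(\omega_S),H^j_J(S))\quad\text{and}\quad\sExt^\nu_{D_S}(H^i_I(S),H^j_J(S))
\]
are concentrated in degree zero. In particular, if $\omega_S\cong S(a)$ and $H^i_I(S)$ is made a right module by this isomorphism, then $\Tor^{D_S}_\nu(H^i_I(S),H^j_J(S))$ is concentrated in degree $a$.
\end{theorem}

In characteristic zero the spaces in Theorem \ref{first}(1) and (2) are finite dimensional for holonomic $M,N$, by Bj\"ork \cite[1.6.6, 2.7.15]{Bjork}. In characteristic $p$ the ring $D$ is not Noetherian, and it is natural to ask how much of this survives. For Tor we obtain a sharp inequality over every field. The multiplicity $e(-)$ is defined in \ref{def-bound}. It is finite for holonomic modules, and it is the usual Bernstein multiplicity in characteristic zero.

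\begin{theorem}[with hypotheses as in \ref{setup}]\label{bezout}
Let $K$ be a field and let $M,N$ be holonomic $D$-modules, not necessarily graded. Let $a_{l,\nu}$ be the dimension of the socle of $H^l_\m(\Tor^R_\nu(M,N))$. Then
\[
\sum_{\nu}\dim_K\Tor^D_\nu(M^\sharp,N)\leq e(M)e(N)\quad\text{and}\quad\sum_{l,\nu}a_{l,\nu}\leq e(M)e(N).
\]
\end{theorem}

Equality occurs in every characteristic (Example \ref{sharp}). For local cohomology modules we deduce a bound depending only on $n$ and on the number and degrees of the generators of $I,J$. We also get a finiteness statement over $\ZZ$ (Corollary \ref{explicit}). In characteristic $p$ the dimension of each Tor can be given exactly.

\begin{theorem}[with hypotheses as in \ref{setup}]\label{charp}
Let $K$ be a field of characteristic $p>0$ and let $M,N$ be holonomic generalized Eulerian $D$-modules. Then $\dim_K\Tor^D_\nu(M^\sharp,N)$ is the number of factors isomorphic to $E(n)$ in a graded composition series of the $D$-module $\Tor^R_\nu(M,N)$.
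\end{theorem}

For Ext, Bj\"ork's theorem fails in characteristic $p$. We determine exactly where.

\begin{theorem}[with hypotheses as in \ref{setup}]\label{ext}
Let $K$ be a field of characteristic $p>0$.
\begin{enumerate}[\rm(1)]
\item Let $M,N$ be graded holonomic $D$-modules. Then $\Hom_D(M,N)$ is finite dimensional, $\sExt^\nu_D(M,N)=0$ for $\nu>n$, and
\[
\dim_K\sExt^n_D(M,N)=\dim_K(0:_M\m)\cdot\dim_KN/\m N<\infty.
\]
\item For $1\leq\nu\leq n-1$ the space $\sExt^\nu_D\big(H^{\nu-1}_{(X_1,\ldots,X_{\nu-1})}(R),H^1_{(X_n)}(R)\big)$ has uncountable dimension.
\end{enumerate}
\end{theorem}

\begin{para}\textit{Techniques and related work:}
Eulerian modules and the higher Euler operators are due to Ma and Zhang \cite{MaZhang}, and generalized Eulerian modules to Puthenpurakal \cite{PdeRham}. The proofs in \cite{PS,PRS} go through de Rham cohomology, which no longer computes Tor over $D$ in characteristic $p$. We instead assemble the Euler operators into a power series of endomorphisms of the identity functor of graded $D$-modules, and let it act on a derived functor through each of the two variables. This is the mechanism of Wigner's lemma in representation theory, see \cite[I.4]{BW}. The commutation rule we need is in \cite[Section 3]{PRS} for the first Euler operator, and is implicit in \cite[Section 2]{MaZhang} for the others.

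Holonomic modules in characteristic $p$ are those of Bavula \cite{Bavula} and Lyubeznik \cite{LyuFree}. In characteristic zero Theorem \ref{bezout} comes from keeping track of the constants in the argument of Bernstein and Bj\"ork \cite[Chapter 1, \S6]{Bjork}; its main content is the case of characteristic $p$. There we use Frobenius descent, as in Haastert \cite{Haastert} and Smith \cite{Smith}. The vanishing for $\nu>n$ in Theorem \ref{ext} reflects Smith's theorem that $D$ has global dimension $n$. Qualitative finiteness theorems for direct images were proved by B\"ogvad \cite{Bogvad} for his filtration holonomic modules, and by Emerton and Kisin \cite{EK} for finitely generated unit $F$-modules. Theorem \ref{charp} is close in spirit to the results on quotients supported at $\m$ in \cite{LSW,HP,SZ}. Infinite Ext groups in the category of $F$-modules were found by Ma \cite{Ma}.
\end{para}

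The paper is arranged as follows. Section two collects preliminaries. In section three we treat generalized Eulerian modules over an arbitrary ring, and in section four we prove Theorems \ref{first} and \ref{singular}. Section five concerns multiplicities of Koszul homology. Theorems \ref{charp}, \ref{bezout} and \ref{ext} are proved in sections six, seven and eight respectively.

\section{Preliminaries}

In this section $K$ is any commutative ring. Modules are left modules unless we say otherwise, and $|z|$ is the degree of a homogeneous element $z$. For graded modules, $\sExt^\nu(M,N)_d$ is $\Ext^\nu(M,N(d))$ computed in the graded category.

\begin{para}\label{transpose}\textbf{Differential operators:}
The operators $\partial^{[\alpha]}$, $\alpha\in\NN^n$, are defined by Taylor's formula $g(X+v)=\sum_\alpha v^\alpha\partial^{[\alpha]}g$. They form a basis of $D$ as a left and as a right $R$-module. We have $D_n(K)=K\otimes D_n(\ZZ)$ and $D_n(\ZZ)\subseteq D_n(\QQ)$. Put
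\[
\Delta=\bigoplus_\alpha K\partial^{[\alpha]},\qquad\Delta_+=\bigoplus_{\alpha\neq0}K\partial^{[\alpha]}.
\]
The rule $\tau(g\partial^{[\alpha]})=(-1)^{|\alpha|}\partial^{[\alpha]}g$ defines an anti-automorphism of $D$. The right module $M^\sharp$ is $M$, with the same grading, and with the action $m\cdot u=\tau(u)m$.

If $M,N$ are $D$-modules then so is $M\otimes_RN$, by the Leibniz rule
\begin{equation}\label{leibniz}
\partial^{[\alpha]}(m\otimes z)=\sum_{\beta+\gamma=\alpha}\partial^{[\beta]}m\otimes\partial^{[\gamma]}z.
\end{equation}
A $D$-free resolution $\FF$ of $N$ is $R$-free. So $\Tor^R_\nu(M,N)=H_\nu(M\otimes_R\FF)$ is a $D$-module, graded if $M,N$ are.
\end{para}

\begin{para}\label{functors}\textbf{Graded Lyubeznik functors:}
Let $L$ be a left or right module over the ring of differential operators of a commutative $K$-algebra, and let $f$ be an element of that algebra. As $[f,-]$ is locally nilpotent, the powers of $f$ form an Ore set. So $L_f$ is again such a module and $L\rt L_f$ is linear.

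Local cohomology with respect to a finitely generated ideal means the cohomology of the \v{C}ech complex. More generally, if $Y=Y''-Y'$ where $Y'\subseteq Y''$ are defined by finitely many homogeneous polynomials, then $H^i_Y(L)$ is computed by the cone of the natural map between \v{C}ech complexes for $Y'$ and $Y''$. A \emph{graded Lyubeznik functor} (see \cite{Lyu,PS}) is a composite of functors $H^i_Y(-)$ and of kernels, images or cokernels of arrows in the resulting long exact sequences. We only need that $\T(L)$ is obtained from $L$ by finitely many steps, each a localization at a homogeneous element, a finite direct sum or a graded $D$-subquotient.
\end{para}

\begin{para}\textbf{Koszul homology:}
Let $\X=X_1,\ldots,X_r$, $\X'=X_2,\ldots,X_r$ and $\fa=(\X)$, and let $L$ be a $D$-module. Then $H_i(\X;L)$ is a module over the ring $D_{n-r}(K)$ in the remaining variables. We write $H_*=\bigoplus_iH_i$. There are standard exact sequences of $D_{n-r}(K)$-modules
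\begin{equation}\label{koszul}
0\rt H_0(X_1;H_i(\X';L))\rt H_i(\X;L)\rt H_1(X_1;H_{i-1}(\X';L))\rt0.
\end{equation}
\end{para}

The next lemma is a form of Kashiwara's lemma. It is well known over a field, and we include the proof since $K$ is arbitrary.

\begin{lemma}\label{kashiwara}
\begin{enumerate}[\rm(1)]
\item Let $L$ be $\fa$-torsion and put $U=(0:_L\fa)$. Then each element of $L$ is uniquely a finite sum $\sum_{\alpha\in\NN^r}\partial^{[\alpha]}u_\alpha$ with $u_\alpha\in U$. Also $H_i(\X;L)=0$ for $i\neq r$.
\item For any $L$ we have $H_{r-l}(\X;L)\cong(0:_{H^l_\fa(L)}\fa)$ as ungraded $D_{n-r}(K)$-modules.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By induction and \eqref{koszul} we may assume $r=1$. We drop the subscript. From $[\partial^{[k]},X]=\partial^{[k-1]}$ we get $X\partial^{[k]}u=-\partial^{[k-1]}u$ for $u\in U$ and $k\geq1$. Thus $(-X)^k\sum_{j\leq k}\partial^{[j]}u_j=u_k$, which gives uniqueness. If $X^{k+1}z=0$ then $u=(-X)^kz\in U$ and $X^k(z-\partial^{[k]}u)=0$. Existence follows by induction on $k$. The first formula now shows $XL=L$.

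(2) Let $C$ be the \v{C}ech complex of $L$ on $\X$. Its terms other than $C^0=L$ have zero Koszul homology. So there is a spectral sequence $H_i(\X;H^l_\fa(L))\Rightarrow H_{i-l}(\X;L)$. By (1) only the terms with $i=r$ can be non-zero.
\end{proof}

\section{Generalized Eulerian modules}

In this section we express the Eulerian conditions in terms of natural endomorphisms. Let $A$ be a $\ZZ$-graded ring.

\begin{definition}
An \emph{Euler series} for $A$ is a series $\E(t)=\sum_{k\geq0}\E_kt^k\in A_0[[t]]$ with $\E_0=1$ such that
\begin{equation}\label{commute}
\E(t)\,u=(1+t)^{|u|}\,u\,\E(t)\quad\text{for all homogeneous }u\in A.
\end{equation}
\end{definition}

\begin{example}\label{euler-ex}
Let $S$ be $R$, or an algebra as in Theorem \ref{singular}. Define $\E_kz=\binom{|z|}{k}z$ for homogeneous $z\in S$, so that $\E(t)z=(1+t)^{|z|}z$. Then \eqref{commute} holds for every homogeneous operator $u$ on $S$. In particular $[\E_k,f]=\sum_{j\geq1}\binom{|f|}{j}f\E_{k-j}$ for homogeneous $f\in S$. By induction $\E_k$ is a differential operator of order at most $k$. So $\E(t)$ is an Euler series for $D_S$. For $S=R$, Taylor's formula for $g(X+tX)$ gives
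\begin{equation}\label{euler-R}
\E(t)=\sum_\alpha t^{|\alpha|}X^\alpha\partial^{[\alpha]}.
\end{equation}
Thus the $\E_k$ are the Euler operators of \cite{MaZhang}.
\end{example}

Fix an Euler series for $A$. For a graded left $A$-module $L$ and a graded right $A$-module $P$ we define power series of degree preserving additive maps by
\[
\theta_L(z)=(1+t)^{-|z|}\,\E(t)z,\qquad\theta_P(y)=(1+t)^{|y|}\,y\,\E(t).
\]
Their constant terms are the identity.

\begin{lemma}\label{natural}
The coefficients of $\theta_L$ and $\theta_P$ are $A$-linear. They commute with all degree preserving $A$-linear maps, and in particular with one another. Also $\theta_{L(d)}=(1+t)^d\theta_L$ and $\theta_{P(d)}=(1+t)^{-d}\theta_P$.
\end{lemma}

\begin{proof}
By \eqref{commute} we have $\theta_L(uz)=(1+t)^{-|u|-|z|}\E(t)uz=u\theta_L(z)$ and $\theta_P(yu)=(1+t)^{|y|+|u|}yu\E(t)=\theta_P(y)u$. The other assertions are immediate from the definition.
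\end{proof}

Call a series $1+\sum_{k\geq1}\phi_kt^k$ of commuting endomorphisms of an abelian group \emph{unipotent} if each $\phi_k$ is locally nilpotent.

\begin{definition}
A graded left or right $A$-module $L$ is \emph{Eulerian} if $\theta_L=1$. It is \emph{generalized Eulerian} if $\theta_L$ is unipotent.
\end{definition}

For left $D$-modules, $\theta_L=1$ says that $\E_kz=\binom{|z|}{k}z$ for all $k$, which is the definition in \cite{MaZhang}. If $K\supseteq\QQ$ then $\theta_L(z)=(1+t)^{\E_1-|z|}z$, and we recover the generalized Eulerian modules of \cite{PdeRham,PS}.

\begin{lemma}\label{unipotent}
Let $V$ be an abelian group and let $C$ be a commutative subring of $\End(V)$. The unipotent series in $C[[t]]$ form a group under multiplication. If $(1+t)^d$ is unipotent for some integer $d\neq0$, then $V=0$.
\end{lemma}

\begin{proof}
The locally nilpotent elements of $C$ form an ideal, which gives the first assertion. For the second we may therefore assume $d>0$. The coefficient of $t^d$ is then the identity of $V$.
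\end{proof}

\begin{proposition}\label{localize}
The class of Eulerian left (or right) $D_S$-modules is closed under graded subquotients, direct sums and localization at homogeneous elements of $S$. The same holds for generalized Eulerian modules.
\end{proposition}

\begin{proof}
Only localization needs comment. The coefficients of $\theta$ are $S$-linear and commute with $L\rt L_f$. So $\theta_{L_f}(z/f^k)=\theta_L(z)/f^k$.
\end{proof}

\begin{corollary}\label{lyu}
For every graded Lyubeznik functor $\T$ the $D$-module $\T(R)$ is Eulerian. In particular $E(n)$ is Eulerian. \qed
\end{corollary}

\begin{lemma}\label{sharp-euler}
If $M$ is a generalized Eulerian left $D$-module, then $M^\sharp(-n)$ is a generalized Eulerian right $D$-module.
\end{lemma}

\begin{proof}
In $D_n(\QQ)$ we have $\E(t)=(1+t)^{\E_1}$ and $\tau(\E_1)=-\E_1-n$. Hence $\tau(\E(t))=(1+t)^{-n}\E(t)^{-1}$. This is an identity in $D_n(\ZZ)[[t]]$, so it holds over any $K$. It gives $\theta_{M^\sharp}=(1+t)^{-n}\theta_M^{-1}$, that is, $\theta_{M^\sharp(-n)}=\theta_M^{-1}$.
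\end{proof}

\section{Proof of Theorems \ref{first} and \ref{singular}}

In this section we prove a general statement from which both theorems follow. We use that Tor commutes with directed unions. Consequently a locally nilpotent endomorphism $\phi$ of one of its arguments, which is the union of the submodules $\ker\phi^k$, induces a locally nilpotent endomorphism of Tor.

\begin{theorem}\label{general}
Let $A$ be a graded ring with an Euler series. Let $M,N$ be generalized Eulerian left $A$-modules and let $P$ be a generalized Eulerian right $A$-module. Then $\Tor^A_\nu(P,N)$ and $\sExt^\nu_A(M,N)$ are concentrated in degree zero for all $\nu$.
\end{theorem}

\begin{proof}
Let $\FF$ be a graded free resolution of $N$. By Lemma \ref{natural} the coefficients of $\theta_\FF$ are chain maps lifting those of $\theta_N$. For homogeneous $y\in P$ and $z\in\FF_\nu$ we have in $P\otimes_A\FF_\nu$
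\[
\theta_P(y)\otimes z=(1+t)^{|y|}\,y\otimes\E(t)z=(1+t)^{|y|+|z|}\,y\otimes\theta_\FF(z).
\]
So on $\Tor^A_\nu(P,N)_d$ we have $\Tor(\theta_P,1)=(1+t)^d\,\Tor(1,\theta_N)$. The two series $\Tor(\theta_P,1)$ and $\Tor(1,\theta_N)$ are unipotent and all their coefficients commute. By Lemma \ref{unipotent} we get $\Tor^A_\nu(P,N)_d=0$ for $d\neq0$.

Now fix $d\neq0$, let $\epsilon$ be its sign, and put $V=\sExt^\nu_A(M,N)_d$. For a graded module $L$ let $\eta_L$ be the coefficient of $t^{\epsilon d}$ in $\theta_L^{\epsilon}$. This is a natural endomorphism of $L$. Applying naturality to a graded free resolution of $M$, and to maps from it into $N(d)$, we see that $\eta_M$ and $\eta_{N(d)}$ induce the same endomorphism $\eta$ of $V$. We have $\theta_{N(d)}^\epsilon=(1+t)^{\epsilon d}\theta_N^\epsilon$. So $\eta_{N(d)}$ is the identity plus a locally nilpotent map. It follows that $\eta_{N(d)}$, and hence $\eta$, is bijective.

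On the other hand $\eta_M$ is locally nilpotent. Let $\sigma$ be the endomorphism of $\bigoplus_{k\geq0}M$ which maps each summand to the next by $\eta_M$. It is locally nilpotent, so $1-\sigma$ is an automorphism. Therefore the induced map
\[
\prod_{k\geq0}V\rt\prod_{k\geq0}V,\qquad(v_k)\mapsto(v_k-\eta v_{k+1})
\]
is bijective. For any $v\in V$ it kills $(\eta^{-k}v)_k$. Thus $V=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
Parts (1) and (2) follow from Theorem \ref{general} and Lemma \ref{sharp-euler}.

(3) Let $\FF$ be a graded $D$-free resolution of $N$. By \eqref{leibniz} and \eqref{euler-R} we have $\E(t)(m\otimes z)=\E(t)m\otimes\E(t)z$ in $M\otimes_R\FF$. So $\theta_{M\otimes\FF}=\theta_M\otimes\theta_\FF$. For $L=\Tor^R_\nu(M,N)$ this yields
\[
\theta_L=\Tor^R_\nu(\theta_M,1)\,\Tor^R_\nu(1,\theta_N).
\]
This series is unipotent, and it equals $1$ if $M,N$ are Eulerian.

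By Proposition \ref{localize} the module $T=H^l_\m(L)$ is generalized Eulerian. Put $U=(0:_T\m)$. By Lemma \ref{kashiwara} the natural map $E\otimes_KU=D\otimes_RU\rt T$ is an isomorphism. Each $u\in U_d$ is the image of the generator under a degree preserving map $E(-d)\rt T$. As $E(n)$ is Eulerian, Lemma \ref{natural} gives $\theta_T(u)=(1+t)^{-n-d}u$. By Lemma \ref{unipotent} we get $U_d=0$ for $d\neq-n$. Take $W_{l,\nu}=U(-n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{singular}]
The left $D_S$-module $S$ is Eulerian by Example \ref{euler-ex}. So are its local cohomology modules, by Proposition \ref{localize}. The module $\omega_S=\sHom_K(H^{\dim S}_{S_+}(S),K)$ is a graded right $D_S$-module by $(\phi u)(z)=\phi(uz)$. A homogeneous $\phi$ vanishes outside degree $-|\phi|$, so $\phi\,\E(t)=(1+t)^{-|\phi|}\phi$. Thus $\omega_S$ is Eulerian, and so is $H^i_I(\omega_S)$. Now apply Theorem \ref{general}.
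\end{proof}

\section{Multiplicities and Koszul homology}

From now on $K$ is a field, unless we say otherwise. The main result of this section is Proposition \ref{koszul-bound}, which shows that Koszul homology does not increase multiplicity.

\begin{para}\label{holonomic}
Let $\B_j$ be the $K$-span of the $X^\alpha\partial^{[\beta]}$ with $|\alpha|+|\beta|\leq j$. By Taylor's formula $\B_j$ is unaffected by a linear change of variables. A \emph{filtration} on a $D$-module $L$ is an exhaustive chain $\Gamma_0\subseteq\Gamma_1\subseteq\cdots$ of finite dimensional subspaces with $\B_i\Gamma_j\subseteq\Gamma_{i+j}$. We put $\Gamma_{-1}=0$. The module $L$ is \emph{holonomic} if it has a filtration with $\dim_K\Gamma_j=O(j^n)$. Subquotients and finite direct sums of holonomic modules are clearly holonomic. By \cite[3.5, 3.6]{LyuFree}, a holonomic module $L$ has finite length and $L_f$ is holonomic for all $f\in R$. So local cohomology modules of $L$ are holonomic, and so is $\T(R)$.
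\end{para}

Whether the following holds in characteristic $p$ is left open in the introduction of \cite{PKoszul}.

\begin{proposition}\label{koszul-hol}
If $L$ is a holonomic $D$-module then $H_i(X_1,\ldots,X_r;L)$ is a holonomic $D_{n-r}(K)$-module for all $i$.
\end{proposition}

\begin{proof}
By Lemma \ref{kashiwara}(2) the module in question is $U=(0:_T\fa)$, where $T=H^{r-i}_\fa(L)$. Choose a filtration on $T$ with $\dim\Gamma_j=O(j^n)$. Lemma \ref{kashiwara}(1) gives $\binom{j+r}{r}\dim(U\cap\Gamma_j)\leq\dim\Gamma_{2j}$. So $\dim(U\cap\Gamma_j)=O(j^{n-r})$.
\end{proof}

In characteristic $p$ the ratio $\dim\Gamma_j/j^n$ need not converge, and filtrations behave badly in extensions, see \cite{KLZ}. To get sharp constants we use generating functions, and we filter the factors of a chain separately.

\begin{definition}\label{def-bound}
For a filtration $\Gamma$ on a $D_n(K)$-module put
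\[
h_\Gamma(s)=(1-s)^{n+1}\sum_j\dim\Gamma_j\,s^j=(1-s)^n\sum_j\dim(\Gamma_j/\Gamma_{j-1})\,s^j,\qquad0<s<1.
\]
A function $h\colon(0,1)\rt[0,\infty)$ is a \emph{bound} for $L$ if there are submodules $0=L_0\subseteq\cdots\subseteq L_c=L$ and filtrations $\Gamma^k$ on $L_k/L_{k-1}$ with $\sum_kh_{\Gamma^k}\leq h$. The \emph{multiplicity} of $L$ is
\[
e(L)=\inf\Big\{\limsup_{s\rt1^-}h(s)\ \Big|\ h\text{ is a bound for }L\Big\}.
\]
\end{definition}

Comparing with $\sum_j\binom{n+j}{n}s^j=(1-s)^{-n-1}$ we see that for every filtration on $L$
\begin{equation}\label{growth}
e(L)\leq\limsup_{j\rt\infty}\ n!\,\dim\Gamma_j/j^n.
\end{equation}
In characteristic zero every filtration on a holonomic module contains a shift of a good filtration, and the Bernstein multiplicity is additive. So there $e(L)$ is the Bernstein multiplicity.

\begin{lemma}\label{bounds}
\begin{enumerate}[\rm(1)]
\item Let $0\rt L'\rt L\rt L''\rt0$ be exact. Then $h$ is a bound for $L$ if and only if $h\geq h'+h''$ for some bounds $h',h''$ for $L',L''$. In particular $L$ and $L'\oplus L''$ have the same bounds, and bounds pass to subquotients.
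\item If $h,h'$ are bounds for $M,N$ then $hh'$ is a bound for the $D_{2n}(K)$-module $M\otimes_KN$. If $M,N$ are holonomic then so is $M\otimes_KN$.
\item If $h$ is a bound for a module $V$ over $D_0(K)=K$, then $\dim V\leq\liminf_{s\rt1^-}h(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Chains in $L'$ and $L''$ can be concatenated. Conversely a chain in $L$ induces chains in $L'$ and $L''$, with exact sequences $0\rt L'_k/L'_{k-1}\rt L_k/L_{k-1}\rt L''_k/L''_{k-1}\rt0$. The function $h_\Gamma$ is additive for the induced filtrations.

(2) By (1) we may assume that the chains have length one, with filtrations $\Gamma,\Gamma'$. The filtration $\sum_{i+k=j}\Gamma_i\otimes\Gamma'_k$ has as associated graded space the tensor product of those of $\Gamma$ and $\Gamma'$. So its function is $h_\Gamma h_{\Gamma'}$. Its $j$-th term lies in $\Gamma_j\otimes\Gamma'_j$, which gives the last assertion.

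(3) Here $h_\Gamma(s)=\sum_j\dim(\Gamma_j/\Gamma_{j-1})s^j$ increases to the dimension of the filtered space.
\end{proof}

\begin{proposition}\label{koszul-bound}
A bound for a $D$-module $L$ is also a bound for the $D_{n-r}(K)$-module $H_*(X_1,\ldots,X_r;L)$.
\end{proposition}

\begin{proof}
By \eqref{koszul}, Lemma \ref{bounds}(1) and induction we may assume $r=1$. For a submodule $L'$ of $L$ the sequence $H_*(X_1;L')\rt H_*(X_1;L)\rt H_*(X_1;L/L')$ is exact. So by Lemma \ref{bounds}(1) we may assume that the bound is $h_\Gamma$ for a filtration $\Gamma$ on $L$.

Put $T=H^0_{(X_1)}(L)$, $\overline L=L/T$, $U=H_1(X_1;L)\subseteq T$ and $C=H_0(X_1;L)$. Give all these the filtrations induced by $\Gamma$. By Lemma \ref{kashiwara} the direct sum $\bigoplus_{k\leq j}\partial_1^{[j-k]}\Gamma_kU$ lies in $\Gamma_jT$, so
\[
\sum_{k\leq j}\dim\Gamma_kU\leq\dim\Gamma_jT.
\]
The same lemma gives $X_1T=T$, so $C=\overline L/X_1\overline L$. As $X_1$ is injective on $\overline L$ we have $\dim\Gamma_kC\leq\dim\Gamma_k\overline L-\dim\Gamma_{k-1}\overline L$. Hence
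\[
\sum_{k\leq j}\dim\Gamma_kC\leq\dim\Gamma_j\overline L.
\]
Add the two inequalities, multiply by $(1-s)^{n+1}s^j$ and sum over $j$. We obtain
\[
(1-s)^n\sum_k(\dim\Gamma_kU+\dim\Gamma_kC)s^k\leq h_\Gamma(s).
\]
The left side is the function attached to the filtered $D_{n-1}(K)$-module $U\oplus C$.
\end{proof}

\begin{para}\label{diagonal}
We now use reduction to the diagonal, as in \cite[1.6.4]{Bjork} and \cite[Section 6]{PS}. Regard $M\otimes_KN$ as a $D_{2n}(K)$-module, with $X_i,\partial^{[\alpha]}$ acting on $M$ and $Y_i,\delta^{[\alpha]}$ acting on $N$. Change variables to $Z_i=X_i$ and $W_i=Y_i-X_i$. Translating $Z$ with $W$ fixed translates both $X$ and $Y$. So $\partial_Z^{[\alpha]}=\sum_{\beta+\gamma=\alpha}\partial^{[\beta]}\delta^{[\gamma]}$.

Let $\FF$ be a $D$-free resolution of $N$. Over $K[X,Y]$ the module $M\otimes_K\FF_\nu$ is a direct sum of copies of $M[Y_1,\ldots,Y_n]$. So $W_1,\ldots,W_n$ is a regular sequence on it, and the quotient is $M\otimes_R\FF_\nu$ with the action \eqref{leibniz}. The double complex formed by the Koszul complexes of $M\otimes_K\FF$ therefore gives an isomorphism of $D$-modules
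\[
\Tor^R_\nu(M,N)\cong H_\nu(W_1,\ldots,W_n;M\otimes_KN).
\]
Together with Lemma \ref{bounds}(2) and Propositions \ref{koszul-hol} and \ref{koszul-bound} this proves the following.
\end{para}

\begin{corollary}\label{torR}
If $M,N$ are holonomic then so is $\Tor^R_\nu(M,N)$. If $h,h'$ are bounds for $M,N$, then $hh'$ is a bound for $\bigoplus_\nu\Tor^R_\nu(M,N)$. \qed
\end{corollary}

\section{Proof of Theorem \ref{charp}}

In this section $K$ has characteristic $p>0$ and $q$ runs over the powers of $p$. We study the functor $Q(L)=L/\Delta_+L$, which takes the place of de Rham cohomology.

\begin{para}\label{morita}
Put $R^{(q)}=K[X_1^q,\ldots,X_n^q]$. Write $\alpha<q$ if $\alpha_i<q$ for all $i$. Let $\Delta^{(q)}$ be the span of the $\partial^{[\alpha]}$ with $\alpha<q$. It is an Artinian local ring with maximal ideal $\Delta^{(q)}_+=\Delta^{(q)}\cap\Delta_+$. The ring $D$ is the union of the subrings
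\[
D^{(q)}=R\,\Delta^{(q)}=\End_{R^{(q)}}(R),
\]
which are matrix rings over $R^{(q)}$. By Morita theory $R\otimes_{R^{(q)}}-$ is an equivalence from $R^{(q)}$-modules to $D^{(q)}$-modules. The same holds for graded modules.
\end{para}

\begin{proposition}\label{Qexact}
\begin{enumerate}[\rm(1)]
\item The functor $Q$ is exact on $D$-modules.
\item If $h$ is a bound for $L$ then $\dim Q(L)\leq\liminf_{s\rt1^-}h(s)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We claim that every $D$-module $L$ is free over $\Delta^{(q)}$. By \ref{morita} we have $L\cong R\otimes_{R^{(q)}}L'=P\otimes_KL'$, where $P$ is the span of the $X^\alpha$ with $\alpha<q$ and $\Delta^{(q)}$ acts on the first factor. As $\binom{q-1}{k}\equiv(-1)^k\pmod p$ for $0\leq k<q$, the module $P$ is free over $\Delta^{(q)}$ on $(X_1\cdots X_n)^{q-1}$. This proves the claim.

(1) By the claim, short exact sequences of $D$-modules split over $\Delta^{(q)}$. So $L\mapsto L/\Delta^{(q)}_+L$ is exact, and $Q$ is the direct limit of these functors.

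(2) By (1) we may assume $h=h_\Gamma$ for a filtration on $L$. Let $z_1,\ldots,z_b\in\Gamma_c$ have linearly independent images in $Q(L)$. For each $q$ they are independent modulo $\Delta^{(q)}_+L$, so they are part of a basis of $L$ over the local ring $\Delta^{(q)}$. Hence the elements $\partial^{[\alpha]}z_i$, for $\alpha\in\NN^n$ and $1\leq i\leq b$, are linearly independent over $K$. Thus $\dim\Gamma_{c+j}\geq b\binom{n+j}{n}$ for all $j$. So $h_\Gamma(s)\geq bs^c$.
\end{proof}

\begin{proposition}\label{torD}
For all $D$-modules $M,N$ we have $\Tor^D_\nu(M^\sharp,N)\cong Q(\Tor^R_\nu(M,N))$.
\end{proposition}

\begin{proof}
Put $\sigma(v)=\sum_\alpha v^\alpha\partial^{[\alpha]}$, so that $\sigma(v)\sigma(-v)=1$. Let $b$ be an $R$-balanced map on $M\times N$, extended to power series in $v$. It factors through $Q(M\otimes_RN)$ if and only if $b(\sigma(v)m,\sigma(v)z)=b(m,z)$ for all $m,z$. It factors through $M^\sharp\otimes_DN$ if and only if $b(m,\sigma(v)z)=b(\sigma(-v)m,z)$ for all $m,z$. Replacing $m$ by $\sigma(\mp v)m$ turns each condition into the other. So there is a natural isomorphism $M^\sharp\otimes_DN\cong Q(M\otimes_RN)$. Apply it to a free resolution of $N$ and use that $Q$ is exact.
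\end{proof}

\begin{proof}[Proof of Theorem \ref{charp}]
The module $\Tor^R_\nu(M,N)$ is generalized Eulerian by Theorem \ref{first}, and has finite length by Corollary \ref{torR}. In view of Propositions \ref{Qexact}(1) and \ref{torD} it is enough to compute $Q$ on its graded composition factors. As $E$ is free of rank one over $\Delta$, we have $\dim Q(E(n))=1$.

Now let $L$ be any factor with $Q(L)\neq0$. Choose a non-zero homogeneous linear form $\lambda$ on $Q(L)=R^\sharp\otimes_DL$. Then
\[
L\rt\sHom_K(R^\sharp,K),\qquad z\mapsto\big(g\mapsto\lambda(g\otimes z)\big)
\]
is a non-zero homogeneous $D$-linear map. It is injective, since $L$ is simple in the graded category. Its target is $\m$-torsion, so $L=H^0_\m(L)$. Theorem \ref{first}(3), applied to the pair $R,L$, shows that $L$ is a direct sum of copies of $E(n)$. Thus $L\cong E(n)$.
\end{proof}

\section{Proof of Theorem \ref{bezout}}

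In this section we prove Theorem \ref{bezout}, show that it is sharp, and make it explicit for local cohomology modules.

\begin{proof}[Proof of Theorem \ref{bezout}]
Let $h,h'$ be bounds for $M,N$. It suffices to show that both sums are at most $\liminf_{s\rt1^-}h(s)h'(s)$. By Corollary \ref{torR}, $hh'$ is a bound for $L=\bigoplus_\nu\Tor^R_\nu(M,N)$. By Lemma \ref{kashiwara}(2) we have $\sum a_{l,\nu}=\dim H_*(X_1,\ldots,X_n;L)$. So the second inequality follows from Proposition \ref{koszul-bound} and Lemma \ref{bounds}(3).

In characteristic $p$ the first sum is $\dim Q(L)$ by Proposition \ref{torD}, and we apply Proposition \ref{Qexact}(2).

In characteristic zero we use Bj\"ork's isomorphism (see the proof of \cite[1.6.6]{Bjork}, and \cite[Section 7]{PS}). In the notation of \ref{diagonal} it reads
\[
\Tor^D_\nu(M^\sharp,N)\cong H_\nu(W_1,\ldots,W_n,\partial_{Z_1},\ldots,\partial_{Z_n};M\otimes_KN).
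\]
The automorphism $Z_i\mapsto\partial_{Z_i}$, $\partial_{Z_i}\mapsto-Z_i$ of the Weyl algebra $D_{2n}(K)$, fixing the $W_i$ and $\partial_{W_i}$, preserves each $\B_j$. So twisting $M\otimes_KN$ by it preserves the bound $hh'$. After twisting, the right side is the Koszul homology with respect to the $2n$ variables. We conclude by Proposition \ref{koszul-bound} and Lemma \ref{bounds}(3).
\end{proof}

\begin{example}\label{sharp}
For $0\leq c\leq n$ let $M_c=H^c_{(X_1,\ldots,X_c)}(R)$, with generator $z=[1/X_1\cdots X_c]$. Then $\dim\B_jz=\binom{n+j}{n}$, so $e(M_c)\leq1$. Ignoring degrees we have $M_n=D\otimes_RK$, and so $\Tor^D_\nu(M_c^\sharp,M_n)=H_\nu(X_1,\ldots,X_n;M_c)$. This is $K$ for $\nu=c$ and zero otherwise. Hence for $M=M_c^{\,a}$ and $N=M_n^{\,b}$ we get
\[
\dim\Tor^D_c(M^\sharp,N)=ab=e(M)e(N).
\]
Thus the first inequality cannot be improved even for a single $\nu\in[0,n]$. The second is an equality for $c=0$.
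\end{example}

The next estimate should be compared with the bounds on the length of $H^i_I(R)$ in \cite[Section 3]{KMSZ}, which are obtained from the terms of the \v{C}ech complex.

\begin{proposition}\label{mult-lc}
Let $I=(f_1,\ldots,f_r)$, where the $f_k$ are polynomials of degree at most $d$ and $d\geq1$. Then $e\big(\bigoplus_iH^i_I(R)\big)\leq\binom{n+r}{n}d^n$.
\end{proposition}

\begin{proof}
Let $C$ be the \v{C}ech complex of $R[Y_1,\ldots,Y_r]$ on $Y_1-f_1,\ldots,Y_r-f_r$. It is a complex of $D_{n+r}(K)$-modules which are flat over $R[Y]$. Its only cohomology is $G=H^r(C)$, and $C/(Y)C$ computes $H^i_I(R)$. So $H_\nu(Y_1,\ldots,Y_r;G)\cong H^{r-\nu}_I(R)$ as $D$-modules. By Proposition \ref{koszul-bound} it is enough to estimate $e(G)$.

The module $G$ is $R$-free on the classes $u_\beta$ of $\prod_k(Y_k-f_k)^{-\beta_k-1}$, for $\beta\in\NN^r$. Let $\Gamma_j$ be spanned by the $gu_\beta$ with $|\beta|\leq j$ and $\deg g\leq dj$. Let $\varepsilon_k$ be the unit vectors, put $u_\beta=0$ for $\beta\notin\NN^r$, and let $\delta^{[\gamma]}$ be the divided powers in $Y$. We have
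\[
Y_ku_\beta=f_ku_\beta+u_{\beta-\varepsilon_k},\qquad\delta^{[\gamma]}u_\beta=(-1)^{|\gamma|}\tbinom{\beta+\gamma}{\gamma}u_{\beta+\gamma}.
\]
Also $\partial^{[\alpha]}(gu_\beta)$ is the coefficient of $v^\alpha$ in
\[
g(X+v)\sum_\gamma\tbinom{\beta+\gamma}{\gamma}\prod_k\big(f_k(X+v)-f_k(X)\big)^{\gamma_k}\,u_{\beta+\gamma},
\]
and only terms with $|\gamma|\leq|\alpha|$ contribute to it. These formulas show that $\Gamma$ is a filtration. As $\dim\Gamma_j=\binom{j+r}{r}\binom{dj+n}{n}$, the result follows from \eqref{growth}.
\end{proof}

\begin{corollary}\label{explicit}
Let $K$ be a field or a principal ideal domain. Let $I,J$ be generated by $r,r'$ polynomials of degree at most $d,d'\geq1$ respectively. Put
\[
T=\bigoplus_{i,j,\nu}\Tor^D_\nu(H^i_I(R)^\sharp,H^j_J(R)),\qquad B=\binom{n+r}{n}\binom{n+r'}{n}(dd')^n.
\]
If $K$ is a field then $\dim_KT\leq B$. In general every finitely generated $K$-submodule of $T$ can be generated by $2B$ elements.
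\end{corollary}

\begin{proof}
Put $M=\bigoplus_iH^i_I(R)$ and $N=\bigoplus_jH^j_J(R)$. For a field apply Theorem \ref{bezout} and Proposition \ref{mult-lc}. In general, passing to the fraction field shows that $T$ has rank at most $B$. By the structure theorem for finitely generated $K$-modules it remains to show that $\dim_k(0:_T\pi)\leq B$ for each prime element $\pi$, where $k=K/\pi K$.

Let $\FF,\GG$ be $D$-free resolutions of $M,N$. Then $C=\FF^\sharp\otimes_D\GG$ is a complex of free $K$-modules with homology $T$. So $(0:_T\pi)$ is a quotient of $H_*(C/\pi C)$. The total homology of $\FF/\pi\FF$ is $\overline M=M/\pi M\oplus(0:_M\pi)$. From the exact sequence
\[
0\rt M/\pi M\rt\bigoplus_iH^i_I(R/\pi R)\rt(0:_M\pi)\rt0
\]
and Lemma \ref{bounds}(1) we see that $\overline M$ is holonomic over $k$, with $e(\overline M)\leq\binom{n+r}{n}d^n$. The same applies to $\overline N$. Truncating the two factors of $C/\pi C=(\FF/\pi\FF)^\sharp\otimes_{D_n(k)}\GG/\pi\GG$ gives
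\[
\dim_kH_*(C/\pi C)\leq\sum_\nu\dim_k\Tor^{D_n(k)}_\nu(\overline M^\sharp,\overline N)\leq B.\qedhere
\]
\end{proof}

\begin{example}
The module $T$ itself need not be finitely generated. Take $K=\ZZ$ and $M=N=R$. Over $\ZZ/p\ZZ$ the polynomial ring is a simple $D$-module different from $E(n)$. So by Theorem \ref{charp} the complex $C/pC$ above is exact for every prime $p$. Hence $T$ is a $\QQ$-vector space, and so it is the de Rham homology of $\QQ[X_1,\ldots,X_n]$. Thus $\Tor^D_n(R^\sharp,R)\cong\QQ$.
\end{example}

\section{Proof of Theorem \ref{ext}}

In this section $K$ is a field of characteristic $p>0$, and we keep the notation of \ref{morita}. Let $M,N$ be graded $D$-modules with $M$ holonomic. As $M$ has countable dimension, it is the union of a chain $M_{(1)}\subseteq M_{(p)}\subseteq\cdots$, where $M_{(q)}$ is a graded $D^{(q)}$-submodule which is finitely generated over $R$. For any such chain put $G^\nu_q=\sExt^\nu_{D^{(q)}}(M_{(q)},N)_0$.

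\begin{lemma}\label{milnor}
There are exact sequences
\[
0\rt{\varprojlim_q}^1\,G^{\nu-1}_q\rt\sExt^\nu_D(M,N)_0\rt\varprojlim_qG^\nu_q\rt0.
\]
Furthermore $G^\nu_q$ embeds in $\Ext^\nu_R(M_{(q)},N)_0$.
\end{lemma}

\begin{proof}
We have $R\cong D^{(q)}\varepsilon$ for an idempotent $\varepsilon$. So $D\otimes_{D^{(q)}}R\cong D\varepsilon$ is a direct summand of the free right $R^{(q)}$-module $D$. By \ref{morita} it follows that $D\otimes_{D^{(q)}}-$ is exact. Putting $P_q=D\otimes_{D^{(q)}}M_{(q)}$ we get $G^\nu_q=\sExt^\nu_D(P_q,N)_0$. As $M=\varinjlim P_q$, there is an exact sequence $0\rt\bigoplus P_q\rt\bigoplus P_q\rt M\rt0$. Its long exact sequence gives the first assertion.

Write $M_{(q)}=R\otimes_{R^{(q)}}M'$ and $N=R\otimes_{R^{(q)}}N'$. Then $G^\nu_q=\Ext^\nu_{R^{(q)}}(M',N')_0$. The second assertion follows because $R$ is finite free over $R^{(q)}$ and $R\otimes_{R^{(q)}}\Ext^\nu_{R^{(q)}}(M',N')\cong\Ext^\nu_R(M_{(q)},N)$.
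\end{proof}

\begin{lemma}\label{curve}
Let $N$ be a graded holonomic $D$-module and let $C$ be a finitely generated graded $R$-module of dimension at most one. Then every graded component of $C\otimes_RN$ is finite dimensional.
\end{lemma}

\begin{proof}
We may assume that $K$ is algebraically closed. Using a prime filtration and a linear change of variables, we reduce to $C=R/(X_1,\ldots,X_{n-1})$ or its quotient $R/\m$. So it suffices to treat $L=N/(X_1,\ldots,X_{n-1})N$, which is a graded holonomic $D_1(K)$-module by Proposition \ref{koszul-hol}. By the same proposition $(0:_LX_n)$ is finite dimensional. So $T=H^0_{(X_n)}(L)$ has finite dimensional components, by Lemma \ref{kashiwara}.

Any $b$ linearly independent elements of one component of $L/T$ are independent over $K[X_n]$, because $X_n$ is injective on this graded module. If they lie in $\Gamma_c$ then $\dim\Gamma_{c+j}\geq bj$ for all $j$. As $L/T$ is holonomic, $b$ is bounded.
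\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
(1) Extending $K$ does not decrease $\dim\Hom_D(M,N)$. So for the first assertion we may assume that $K$ is uncountable and algebraically closed. A simple $D$-module has countable dimension, so its endomorphism ring is $K$ by Dixmier's form of Schur's lemma. Hence $\dim\Hom_D(M,N)$ is at most the product of the lengths of $M$ and $N$.

Next suppose $H^0_\m(M)=0$. Then each $M_{(q)}$ has projective dimension at most $n-1$ over $R$. So $G^\nu_q=0$ for $\nu\geq n$, and
\[
\Ext^{n-1}_R(M_{(q)},N)\cong\Ext^{n-1}_R(M_{(q)},R)\otimes_RN.
\]
The first factor on the right has dimension at most one. By Lemmas \ref{milnor} and \ref{curve} the spaces $G^{n-1}_q$ are finite dimensional, so their $\varprojlim^1$ vanishes. Thus $\sExt^\nu_D(M,N)_0=0$ for $\nu\geq n$. Applying this to all shifts of $N$ we get $\sExt^\nu_D(M,N)=0$ for $\nu\geq n$.

For general $M$ put $U=(0:_M\m)$, so that $H^0_\m(M)\cong D\otimes_RU$ by Lemma \ref{kashiwara}. The previous paragraph applies to $M/H^0_\m(M)$. So for $\nu\geq n$
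\[
\sExt^\nu_D(M,N)\cong\sExt^\nu_D(D\otimes_RU,N)\cong\sExt^\nu_R(U,N).
\]
By Proposition \ref{koszul-hol} both $U$ and $N/\m N$ are finite dimensional. The Koszul complex shows that the last module is zero for $\nu>n$, and is $\Hom_K(U,N/\m N)(n)$ for $\nu=n$.

(2) Put $N=H^1_{(X_n)}(R)$. We first treat $\nu=1$. Then $n\geq2$ and $M=R$, and we take $M_{(q)}=R$ for all $q$. As $R=D^{(q)}/D^{(q)}\Delta^{(q)}_+$, the space $G^0_q$ consists of the elements of $N_0$ killed by $\Delta^{(q)}_+$. The transition maps are the inclusions.

The space $N_0$ has as a basis the monomials $X^\beta$ of degree zero with $\beta_n<0$ and $\beta_i\geq0$ for $i<n$, and $\partial^{[\alpha]}X^\beta=\binom{\beta}{\alpha}X^{\beta-\alpha}$. In $K[[t]]$ we have $(1+t)^b\equiv1\pmod{t^q}$ if and only if $q$ divides $b$. So $G^0_q$ is spanned by those $X^\beta$ for which $q$ divides every $\beta_i$. In particular $X_1^qX_n^{-q}\in G^0_q\setminus G^0_{pq}$. Therefore
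\[
\varprojlim_qN_0/G^0_q\cong\prod_qG^0_q/G^0_{pq}
\]
has uncountable dimension. Now $\varprojlim^1G^0_q$ is the cokernel of the natural map from $N_0$ to this space, and $N_0$ has countable dimension. By Lemma \ref{milnor}, $\sExt^1_D(R,N)_0$ has uncountable dimension.

For general $\nu$ put $c=\nu-1$. Write $R=R'\otimes_KR''$ and $D=D'\otimes_KD''$, where $R'=K[X_1,\ldots,X_c]$ and $R''$ is the polynomial ring in the other $n-c\geq2$ variables. Then $M=M'\otimes_KR''$ with $M'=(D'/D'(X_1,\ldots,X_c))(c)$, and $N=R'\otimes_KN''$ with $N''=H^1_{(X_n)}(R'')$. Let $\FF'$ be the Koszul resolution of $M'$ over $D'$, and let $\FF''$ be a graded free resolution of $R''$ over $D''$. We have
\[
\sHom_D(\FF'\otimes_K\FF'',N)\cong\sHom_{D''}\big(\FF'',\Hom_{D'}(\FF',N)\big).
\]
As $X_1,\ldots,X_c$ is regular on $N$, the only cohomology of $\Hom_{D'}(\FF',N)$ is $N''$, in position $c$. Hence $\sExt^\nu_D(M,N)\cong\sExt^1_{D''}(R'',N'')$, and the result follows from the case $\nu=1$.
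\end{proof}

\begin{remark}\label{ungraded}
The module $R$ is projective over each $D^{(q)}$ and has finite dimensional components. So Lemma \ref{milnor} gives $\sExt^1_D(R,R)=0$. The same argument without gradings gives $\Ext^1_D(R,R)\cong\varprojlim^1R^{(q)}$, which has uncountable dimension as in the proof of (2). So in characteristic $p$ the ungraded Ext is not the sum of the graded pieces $\sExt^\nu_D(M,N)_d$. This is why Theorem \ref{first}(2) is stated for $\sExt$.
\end{remark}

\end{document}
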